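# Global uniqueness of the nonlinearity parameter in the Westervelt equation from one pulse of general shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acoustic nonlinearity parameter tomography seeks the coefficient $\kappa(x)$ in the strongly damped Westervelt equation from the response to a single excitation. We prove global uniqueness for this nonlinear problem without designing the excitation. The source is an ordinary transducer, such as a point source or a piston, surrounded by an arbitrarily thin linear layer. Its signal may be any nonzero integrable function that either keeps one sign just after its onset or has a Laplace transform decaying more slowly than every $e^{-\varepsilon\sqrt s}$ along some real sequence. The pressure is recorded on an arbitrarily small receiver for an arbitrarily short time. The coefficient need only be bounded and measurable in the illuminated region, and no smallness is assumed. For a flat transducer and signals of the second kind, one boundary measurement even determines all coefficients of a nonlinearity $\sum_{k\ge2}\kappa_k(x)p^k$.

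## 1. Introduction

Biological tissues differ in the ratio $B/A$, which measures how far their pressure–density relation is from being linear. Acoustic nonlinearity parameter tomography exploits this by sending a pulse into the tissue and inferring $B/A$ from the recorded pressure. The basic mathematical question is whether one such recording is enough.

### The model

Let $\Omega\subset\mathbb R^d$, $d\in\{1,2,3\}$, be a smooth bounded domain. The acoustic pressure obeys the Westervelt equation [16],

$$
\begin{aligned}
&p_{tt}-c^2\Delta p-b\Delta p_t=\kappa(x)(p^2)_{tt}+\beta(t)f\quad\text{in }\Omega\times(0,T),\\
&p=0\ \text{ on }\partial\Omega\times(0,T),\qquad p=p_t=0\ \text{ at }t=0 .
\end{aligned}\tag{1}
$$

The sound speed $c$ and the diffusivity $b$ are known positive constants, and $\kappa$ is proportional to $1+B/(2A)$. After rescaling $x$ we may take $b=1$.

The transducer is described by a finite real measure $f$ with compact support $S\subset\Omega$. It is driven by a real signal $\beta\in L^1(0,T)$. Time is counted from the onset of the signal, so that $0\in\operatorname{supp}\beta$.

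### The inverse problem

The task is to find $\kappa$ from the values of $p$ on $\Sigma\times(0,T)$, where the surface $\Sigma$ represents the receiver. Let $\rho(x)=\operatorname{dist}(x,S)$, and let $D\subset\Omega\setminus S$ be a compact convex set, the region to be imaged. We make the following assumptions on the coefficient, the transducer and the receiver.

- **(K)** $\kappa\in L^\infty(\Omega)$ vanishes in some neighbourhood of $S$ and is known outside $D$. The convex hull of $S\cup D\cup\overline\Sigma$ lies in $\Omega$.
- **(T)** Every $x\in D$ has a unique nearest point in $S$. Near this point $S$ is a real analytic manifold of dimension less than $d$, and $f$ has a nonvanishing real analytic density. The minimum of $|x-\cdot|$ on $S$ is nondegenerate.
- **(R)** $\Sigma$ is a piece of a real analytic hypersurface (a point if $d=1$) with unit normal $\nu$, and $\overline\Sigma\cap D=\emptyset$. For all $x\in D$ and $z\in\Sigma$, the vector $\omega=(x-z)/|x-z|$ satisfies $\omega\cdot\nu(z)>0$ and $1+\sqrt2\,\omega\cdot\nabla\rho(x)\ne0$.

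Conditions (T) and (R) hold in the usual pulse-echo arrangements. One example is a flat piston of any shape, with $D$ in the open cylinder in front of it and $\Sigma$ any small piece of its face. Another is a point source with a small flat receiver next to it, facing $D$.

With $\hat\beta(s)=\int_0^Te^{-st}\beta(t)\,dt$, the signal has to satisfy just one of the following two conditions.

- **(S1)** $\beta$ does not change sign on some interval $(0,t_1)$.
- **(S2)** $\limsup_{a\to\infty}a^{-1/2}\log|\hat\beta(a)|=0$.

Steps, tone bursts, chirps and all smooth signals with a nonzero Taylor series at $0$ satisfy both. Signals that start like $e^{-1/t}$ satisfy (S1). Condition (S2) allows infinitely many sign changes and fails only on a meagre linear subspace of $L^1(0,T)$.

Our main result, Theorem 3.4, is that under these assumptions the data determine $\kappa$, however small $\Sigma$ and $T$ are.

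Kaltenbacher and Rundell [9] formulated this inverse problem. They proved injectivity of its linearisation at $\kappa=0$ for a specially chosen excitation and left uniqueness for the nonlinear problem open. Later work with finitely many sources gives linearised or local uniqueness, also for further coefficients and related models; see [10, 13] and the survey [8].

The global results we know of use infinitely many experiments. These include [2, 4, 15] for $b=0$, [12] for the strongly damped equation, and [1] for time periodic waves. In particular, Uhlmann and Zhang [15] obtain higher order nonlinear terms from the Dirichlet-to-Neumann map. For other equations, a single source can be constructed so as to encode infinitely many experiments, as in [5]. Here the source is given and is not at our disposal.

The proof rests on a mismatch created by the nonlinearity. For large $s$, the Laplace transform of the incident pulse decays like $e^{-\sqrt s\rho}$, whereas that of its $k$-th power decays like $e^{-\sqrt{ks}\rho}$. Short times therefore separate the orders of nonlinear interaction exponentially, and take over the role of small amplitudes.

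Reading off a shortest broken path from the Laplace transform of one measurement is an idea from the enclosure method of Ikehata and Kawashita [7]. Since a difference of two coefficients has neither a sign nor a jump, we also need an argument at a boundary point of its support. It is in the spirit of the support theorems of Boman and Quinto [3]. Our amplitudes depend on $\beta$ and need not be analytic symbols, so we give a direct proof by subharmonic functions.

Section 2 isolates the leading term of the echo by weighted estimates. Section 3 proves uniqueness. Section 4 treats measurements on $\partial\Omega$ and the recovery of all higher order terms.

## 2. Analysis of the forward problem

We write $L=\partial_t^2-(c^2+\partial_t)\Delta$. The Laplace variable is $s$, and $a=\operatorname{Re}s$ is always large. The letters $C$ and $\gamma$ denote positive constants, independent of $s$, that may change from line to line. The notation $X\preceq Y$ means that for every $\varepsilon>0$ we have $X\le e^{\varepsilon\sqrt a}Y$ for all large $a$, uniformly in the other variables.

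We are free to decrease $T$, and we extend $\beta$ by zero beyond $T$. This does not affect (S2), and in case (S1) it allows us to assume $\beta\ge0$. Put $J(a)=\hat\beta(a)$ in case (S1) and $J(a)=1$ in case (S2). Hölder's inequality and $0\in\operatorname{supp}\beta$ give

$$
|\hat\beta(s)|\le CJ(a),\qquad J(\vartheta a)\le CJ(a)^\vartheta\quad(0<\vartheta<1),\qquad \log J(a)=o(a).\tag{2}
$$

### 2.1. Weighted estimates and well-definedness

The Laplace transform turns $L$ into $(c^2+s)(\lambda-\Delta)$ with $\lambda=s^2/(c^2+s)$. We have $\operatorname{Re}\lambda\ge a-c^2$ and $\mu:=\sqrt\lambda=\sqrt s+O(|s|^{-1/2})$. The decaying fundamental solution of $\lambda-\Delta$ satisfies

$$
G_s(x)=c_d\,s^{(d-3)/4}|x|^{(1-d)/2}e^{-\sqrt s|x|}(1+o(1))\qquad(|s|\to\infty),\tag{3}
$$

with $c_d>0$. This holds uniformly for $|x|$ in compact subsets of $(0,\infty)$, and also when $|x|$ is replaced by a nearby complex number. The gradient obeys the corresponding upper bound with an extra factor $|s|^{1/2}$.

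Fix $\chi\in C_0^\infty(\Omega)$ equal to one near the convex hull in (K), and put $Z=\operatorname{supp}\nabla\chi$. Choose $\delta>0$ so that $\Omega_\delta=\{x\in\Omega:\rho(x)\ge\delta\}$ contains $D$, $Z$ and the supports of the coefficients under consideration.

The incident field $P$ is the causal solution of $LP=\beta f$ in free space. Thus $\hat P=\hat\beta U$ with $U=(c^2+s)^{-1}G_s*f$. For $k\ge2$ and $x\in\Omega_\delta$,

$$
\widehat{P^k}(x,s)=(2\pi)^{1-k}\int_{\sigma_1+\dots+\sigma_k=0}\ \prod_{j=1}^k\hat\beta(s_j)U(x,s_j)\,d\sigma,\qquad s_j=\frac sk+i\sigma_j,\tag{4}
$$

where $d\sigma=d\sigma_1\cdots d\sigma_{k-1}$. On $\Omega_\delta$ we have $|U|+|\nabla U|\le Ce^{-\rho\operatorname{Re}\sqrt s}$. Since $\operatorname{Re}\sqrt s=\sqrt{(|s|+a)/2}$, Laplace inversion and (4) give there, for $l\le2$,

$$
|\partial_t^lP|+|\partial_t^l\nabla P|\preceq J(a)e^{at-\sqrt a\rho},\qquad |\widehat{P^k}(x,s)|\preceq J(a/k)^ke^{-\sqrt{ka}\rho}.\tag{5}
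$$

Let $V$ consist of all $w\in H^2(0,T;L^2(\Omega))\cap H^1(0,T;H^2(\Omega)\cap H^1_0(\Omega))$ with $w=w_t=0$ at $t=0$. By a solution of (1) we mean a function $p=\chi P+u$ with $u\in V$ and

$$
Lu=(\kappa p^2)_{tt}+(c^2+\partial_t)[\Delta,\chi]P.\tag{6}
$$

For a positive weight $E(x,t)$ set

$$
[w]_E=\|Ew_{tt}\|_{L^2(L^2)}+\|Ew_t\|_{L^2(L^\infty)}+\|Ew_t\|_{L^\infty(L^2)}+\|Ew\|_{L^\infty(L^\infty)} ,
$$

where the outer norms refer to $(0,T)$ and the inner ones to $\Omega$. No spatial derivatives occur, so multiplication by $\kappa$ is bounded in this norm. The product rule gives

$$
[w_1w_2]_{E_1E_2}\le2[w_1]_{E_1}[w_2]_{E_2}.\tag{7}
$$

For $E=E_{a,\phi}:=e^{-at+\sqrt a\phi(x)}$ we write $[w]_{a,\phi}$ and $\|g\|_{a,\phi}=\|Eg\|_{L^2(L^2)}$. For $E=1$ we write $[w]$. Note that $E_{a/2,\rho}^2=E_{a,\sqrt2\rho}$.

**Lemma 2.1.**

(a) *The map $L:V\to L^2(L^2)$ is bijective. If $\phi\in C^2(\overline\Omega)$ and $\max|\nabla\phi|<1$, then $[w]_{a,\phi}\le C\|Lw\|_{a,\phi}$ for $w\in V$ and large $a$, with $C$ independent of $a$ and $T$.*

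(b) *Let $\phi$ be 1-Lipschitz on $\mathbb R^d$. Let $w\in V$ solve $Lw=(qw)_{tt}+g$, where $[q]<\infty$ and $q=q_t=0$ at $t=0$. If $\|g\|_{a,\phi}\preceq Y(a)$ and $\log Y(a)=o(a)$, then $[w]_{a,\phi}\preceq Y(a)$.*

*Proof.* (a) Injectivity follows by eigenfunction expansion. Given $g$, extend it by zero and define $\hat w=(c^2+s)^{-1}(\lambda-\Delta)^{-1}\hat g$ with Dirichlet conditions. The function $W=e^{\sqrt a\phi}\hat w$ solves

$$
(\lambda-\Delta)W+2\sqrt a\,\nabla\phi\cdot\nabla W+\sqrt a(\Delta\phi)W-a|\nabla\phi|^2W=g_1:=e^{\sqrt a\phi}\hat g/(c^2+s).
$$

Multiply by $\overline W$, integrate and take real parts. The two terms with the factor $\sqrt a$ cancel, and we get $a\|W\|+\sqrt a\|\nabla W\|\le C\|g_1\|$ in $L^2(\Omega)$. The equation then gives $\|(\lambda-\Delta)W\|\le C\|g_1\|$. As $\operatorname{Re}\lambda>0$, elliptic regularity yields

$$
|s|^2\|W\|_{L^2}+|s|\,\|W\|_{H^2}\le C\|e^{\sqrt a\phi}\hat g\|_{L^2}.
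$$

For $\phi=0$ the Paley–Wiener theorem shows $w\in V$. The first two terms of $[w]_{a,\phi}$ are bounded by Plancherel's theorem and $H^2\subset L^\infty$. The other two are bounded by Laplace inversion and the Cauchy–Schwarz inequality.

(b) Given $\varepsilon>0$, choose $\tilde\phi$ as in (a) with $|\tilde\phi-\phi|\le\varepsilon$ on $\Omega$. On a short interval $(0,t_1)$ the norm $[q]$ is so small that, by (7), the term $(qw)_{tt}$ can be absorbed in the estimate (a) for $\tilde\phi$. The interval $(t_1,T)$ contributes at most $Ce^{-at_1+C\sqrt a}$ to $[w]_{a,\phi}$, which is smaller than $Y(a)$ for large $a$. ∎

The norm $[1_{\Omega_\delta}P]$ and the $L^2(L^2)$ norm of the last term in (6) tend to zero with $T$. By Lemma 2.1(a) and (7), the contraction principle therefore solves (6) for small $T$.

To estimate an arbitrary solution we use the 1-Lipschitz function

$$
\phi(x)=\min\Big\{\rho(x)+(\sqrt2-1)\delta,\ \min_{x'\in Z}\big(\rho(x')+|x-x'|\big)\Big\}.
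$$

It satisfies $\phi\ge\rho$ everywhere, $\phi=\rho$ on $Z$, and $\phi\le\sqrt2\rho$ on $\Omega_\delta$. Moreover $\phi\ge\rho+\gamma$ on $D$, because $Z$ meets no segment from $D$ to $S$.

Equation (6) has the form required in Lemma 2.1(b), with $q=\kappa(2\chi P+u)$ and $g=(\kappa\chi^2P^2)_{tt}+(c^2+\partial_t)[\Delta,\chi]P$. By (5), (7) and (2),

$$
\|g\|_{a,\phi}\preceq J(a/2)^2+J(a)\le CJ(a).
$$

Hence $[u]_{a,\phi}\preceq J(a)$, and we have proved the following.

**Proposition 2.2.** *Under (K), problem (1) has a solution for small $T$. Every solution satisfies*

$$
[1_{\Omega_\delta}p]_{a,\rho}\preceq J(a),\qquad [1_D(p-P)]_{a,\rho}\preceq J(a)e^{-\gamma\sqrt a}.
$$

### 2.2. The leading term of the echo

Let $p_1,p_2$ be solutions for $\kappa_1,\kappa_2$. Suppose that $F=\kappa_1-\kappa_2\neq0$ and $K=\operatorname{supp}F\subset D$. Define

$$
m(x)=\min_{x'\in K}\big(\sqrt2\rho(x')+|x-x'|\big),\qquad Y=J(a/2)^2 .
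$$

The function $m$ is 1-Lipschitz, and $m\le\sqrt2\rho$ on $K$. The difference $v=p_1-p_2\in V$ solves

$$
Lv=(qv)_{tt}+(Fp_2^2)_{tt},\qquad q=\kappa_1(p_1+p_2).
$$

Proposition 2.2, (7) and Lemma 2.1(b) give $[v]_{a,m}\preceq Y$.

Let $v_0$ be the free space solution of $Lv_0=(FP^2)_{tt}$, so that $\hat v_0=\lambda G_s*(F\widehat{P^2})$. The resolvent estimate of Lemma 2.1, applied on $\mathbb R^d$, shows that $\chi v_0\in V$. By (3) and (5), on $Z\cup\overline\Sigma$ the functions $v_0$, $\nabla v_0$ and their first time derivatives are $\preceq Ye^{at-\sqrt am}$ for all $t>0$. The remainder $v_1=v-\chi v_0$ solves

$$
Lv_1=(qv)_{tt}+\big(F(p_2-P)(p_2+P)\big)_{tt}+(c^2+\partial_t)[\Delta,\chi]v_0 .
$$

By Proposition 2.2, the second term on the right is $\preceq Ye^{-\gamma\sqrt a}$ in the norm $\|\cdot\|_{a,m}$. For the first term fix a small $\vartheta>0$. On $\Omega_\delta$ we have

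$$
E_{a,m}\le E_{\vartheta a,\rho}\,E_{(1-\vartheta)a,m}\,\exp\big((\vartheta\max_{\overline\Omega} m-\sqrt\vartheta\,\delta)\sqrt a\big).
$$

The last exponent is negative for small $\vartheta$. By (2), $J(\vartheta a)J((1-\vartheta)a/2)^2\le CY$. So (7) shows that the first term is also $\preceq Ye^{-\gamma\sqrt a}$.

With this $\gamma$, put

$$
\phi(x)=\min\Big\{m(x)+\gamma,\ \min_{x'\in Z}\big(m(x')+|x-x'|\big)\Big\}.
$$

Then $\|Lv_1\|_{a,\phi}\preceq Y$, and so $[v_1]_{a,\phi}\preceq Y$. On $\overline\Sigma$ we have $\phi>m$, because $Z$ meets no segment from $K$ to $\overline\Sigma$.

If $v=0$ on $\Sigma\times(0,T)$, then $v_0=-v_1$ there. It follows that $|v_0(z,t)|\preceq Ye^{at-(m(z)+\gamma)\sqrt a}$ for $z\in\Sigma$ and $t<T$. Times $t>T$ contribute only $O(e^{-aT/2})$ to $\hat v_0(z,s)$, which is negligible by (2). We arrive at the following estimate.

**Proposition 2.3.** *If $p_1=p_2$ on $\Sigma\times(0,T)$, there is $\gamma>0$ such that for all $z\in\Sigma$ and all $s$ with large real part $a$,*

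$$
\Big|\int F(x)\,\widehat{P^2}(x,s)\,G_s(x-z)\,dx\Big|\le J(a/2)^2e^{-(m(z)+\gamma)\sqrt a}.\tag{8}
$$

## 3. Uniqueness

For a linear problem the signal could simply be divided out in the Laplace domain. In (8) it enters through the convolution (4), so this is no longer possible. We first find values of $s$ at which (4) has a usable form. We then show that the integral in (8) cannot be exponentially smaller than its integrand at all of these values.

### 3.1. Powers of the incident field

Fix $x_*\in D$ and $k\ge2$. We call a sequence of values $s\to\infty$ *admissible* in either of two cases.

- (S1) holds, $k=2$, and $s$ is real.
- (S2) holds, and there are numbers $\varepsilon_s\to0$ and $\ell_s\in\mathbb C$ such that, for all complex $w$ with $|w|\le|s|/(8k)$,

$$
|\hat\beta(s/k)|\ge e^{-\varepsilon_s\sqrt{|s|}},\qquad
|\hat\beta(s/k+w)|\le|\hat\beta(s/k)|\exp\big(\operatorname{Re}(\ell_sw)+\varepsilon_s|w|^2|s|^{-3/2}\big).\tag{9}
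$$

**Lemma 3.1.** *There are a complex neighbourhood $\mathcal N_0$ of $x_*$ and constants $C,\gamma,\eta_0>0$ with the following property. For large $s$ in an admissible sequence with $|\arg s|\le\eta_0$, and for real $x\in\mathcal N_0$,*

$$
\big|\widehat{P^k}(x,s)-M(s)A_s(x)e^{-\sqrt{ks}\rho(x)}\big|\le J(a/k)^ke^{-\sqrt{ka}\rho(x)-\gamma\sqrt a}.\tag{10}
$$

*Here $A_s$ is holomorphic on $\mathcal N_0$, $|A_s|\le C$, $|A_s(x_*)|\ge1/C$, and $J(a/k)^k\preceq|M(s)|$.*

*Proof.* We begin with Laplace's method with a complex parameter; compare [14, §2]. Let $x'(\xi)$ be an analytic chart of $S$ centred at the point nearest to $x_*$. By (T), for complex $x$ near $x_*$ the function $\xi\mapsto|x-x'(\xi)|$, continued holomorphically, has a nondegenerate critical point $\xi(x)$. Its critical value extends $\rho$ holomorphically.

Let $x$ be close to $x_*$ and $|\arg s|$ small. The part of $S$ outside a fixed small ball in the chart contributes to $U$ exponentially less than $|e^{-\sqrt s\rho(x)}|$. By Stokes' theorem, so does the error made in translating this ball by $\xi(x)$. On the translated ball,

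$$
\operatorname{Re}\big[\sqrt s\,(|x-x'(\xi)|-\rho(x))\big]\ge|s|^{1/2}|\xi-\xi(x)|^2/C .
$$

Rescaling $\xi-\xi(x)$ by $|s|^{-1/4}$ and using (3), we obtain

$$
U(x,s)=s^{-\alpha}e^{-\sqrt s\rho(x)}\big(A_0(x)+o(1)\big),\tag{11}
$$

uniformly on a complex neighbourhood $\mathcal N_0$ and in a small sector. Here $\alpha$ is real, $A_0$ is holomorphic and $A_0(x_*)\ne0$. If $x'$ ranges over a single point, (11) is just (3).

Split (4) at $|\sigma|=\varepsilon_1|s|$, with $\varepsilon_1$ small and then $\eta_0\ll\varepsilon_1$. In the outer region every $s_j$ has $\operatorname{Re}\sqrt{s_j}\ge\sqrt{a/k}$, and at least one has $\operatorname{Re}\sqrt{s_j}\ge\sqrt{a/k}+\sqrt{|\sigma|}/C$. This region is therefore bounded by the right side of (10).

In the inner region (11) applies to each factor. Since $\sum\sigma_j=0$,

$$
Q:=\sum_j\sqrt{s_j}-\sqrt{ks}=\tfrac18k^{3/2}s^{-3/2}|\sigma|^2\big(1+O(|\sigma|/|s|)\big).
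$$

The inner region thus contributes $M(s)A_s(x)e^{-\sqrt{ks}\rho(x)}$, where

$$
M(s)A_s(x)=(2\pi)^{1-k}\int_{|\sigma|\le\varepsilon_1|s|}\Big(\prod_j\hat\beta(s_j)s_j^{-\alpha}\Big)\big(A_0(x)^k+o(1)\big)e^{-\rho(x)Q}\,d\sigma .
$$

After shrinking $\mathcal N_0$, we have $\operatorname{Re}(\rho(x)Q)\ge|\sigma|^2|s|^{-3/2}/C$ there. It remains to choose $M$.

*Case (S1).* Now $s=a$, $Q$ is real, and $\hat\beta(s_1)\hat\beta(s_2)=|\hat\beta(s_1)|^2$. This is the Fourier transform of the autocorrelation $\varpi\ge0$ of $e^{-at/2}\beta$. For $r>0$ we therefore have

$$
I(r):=\int_{\mathbb R}|\hat\beta(a/2+i\sigma_1)|^2e^{-r\sigma_1^2a^{-3/2}}d\sigma_1=\Big(\frac{\pi a^{3/2}}r\Big)^{1/2}\int\varpi(t)e^{-a^{3/2}t^2/(4r)}dt .
$$

So $I(r)$ decreases and $\sqrt r\,I(r)$ increases. For each fixed $r$, $I(r)$ is thus comparable to $I(1)$, uniformly in $a$.

Also $I(1)\ge J(a/2)^2/C$, since $|\hat\beta(a/2+i\sigma_1)|\ge\frac12\hat\beta(a/2)$ for $|\sigma_1|\le1/T$. In particular, the outer region is a negligible part of $I(r)$. With $M=a^{-2\alpha}I(1)$ we get the upper bound on $A_s$. The lower bound at $x_*$ follows because the integrand is then $A_0(x_*)^2+o(1)$ times a nonnegative function.

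*Case (S2).* Put $M=\hat\beta(s/k)^ks^{-k\alpha}|s|^{3(k-1)/4}$. By (9), the functions

$$
w\mapsto e^{-\ell_s|s|^{3/4}w}\,\hat\beta(s/k+|s|^{3/4}w)/\hat\beta(s/k)
$$

are bounded by $e^{\varepsilon_s|w|^2}$ and equal $1$ at $w=0$. By the theorems of Montel and Liouville they tend to $1$ locally uniformly. The factors involving $\ell_s$ cancel in the product over $j$, because $\sum\sigma_j=0$. Substituting $\sigma=|s|^{3/4}\xi$ and using dominated convergence, we find

$$
A_s(x)=C_kA_0(x)^k\int\exp\big(-\tfrac18k^{3/2}e^{-\frac32i\arg s}\rho(x)|\xi|^2\big)d\xi+o(1),\qquad C_k>0.
$$

The modulus of this Gaussian integral is a positive constant times $|\rho(x)|^{-(k-1)/2}$. The claims follow. ∎

The next lemma uses the contact argument of Alexandrov, Bakelman and Pucci.

**Lemma 3.2.** *Assume (S2). There are $R_n\to\infty$ and $\varepsilon_n\to0$ such that, for each small fixed $\eta>0$, the values $s=(R_n\theta)^2$ satisfy (9) with $\varepsilon_s=C\varepsilon_n$ for all $\theta$ in the disc $|\theta-1|\le\eta$ outside a set of area $o(1)$.*

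*Proof.* Choose $a_n\to\infty$ realising the upper limit in (S2), and set $R_n=\sqrt{ka_n}$. The functions $b_n(w)=a_n^{-1/2}\log|\hat\beta(a_nw)|$ are subharmonic. They are bounded above by $o(1)$ and satisfy $b_n(1)\to0$. By the mean value inequality, $b_n\to0$ in $L^1$ on the disc $|w-1|\le\frac12$.

For $|w_0-1|\le\frac14$, maximise $b_n(w)-\varepsilon_n|w-w_0|^2$ over this disc. If $\varepsilon_n\to0$ slowly enough, then $b_n\le\varepsilon_n^3/2$, and within distance $\varepsilon_n/2$ of each $w_0$ there is a point where $b_n\ge-\varepsilon_n^3/4$. Every maximiser $w$ therefore satisfies $|w-w_0|\le\varepsilon_n$ and $b_n(w)\ge-\varepsilon_n$. The maximising property is then (9) for $s=ka_nw$.

Near a maximiser $b_n$ is harmonic, and $w_0=w-\nabla b_n(w)/(2\varepsilon_n)$. The Hessian of $b_n$ at $w$ has trace zero and is at most $2\varepsilon_n$ times the identity. Hence the map $w\mapsto w_0$ has Jacobian between $0$ and $1$ there. By the area formula, the maximisers belonging to a disc of centres $w_0$ fill a set of at least the same area. They lie within $\varepsilon_n$ of that disc, so they fill it up to area $o(1)$. Now put $w=\theta^2$. ∎

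### 3.2. Concentration at a point of the support

Let $F\in L^\infty$ have compact support $K$, and let $x_*\in K$. Let $\Psi(x,y)$ be holomorphic near $(x_*,0)\in\mathbb C^d\times\mathbb C^{d-1}$, with $\Psi(x_*,y)=0$. We assume:

(i) $\Psi(\cdot,0)=\Lambda\psi$, where $\operatorname{Re}\Lambda>0$, and $\psi$ is real for real $x$ and positive on $K\setminus\{x_*\}$.

(ii) The functions $X_0=\Psi(\cdot,0)$ and $X_j=\partial_{y_j}\Psi(\cdot,0)$, $1\le j<d$, have linearly independent gradients at $x_*$.

Let $\mathcal N$ be a small polydisc about $x_*$ in the coordinates $X_j$, and let $O\subset\mathcal N$ be a closed real ball about $x_*$. On the bounded holomorphic functions $g$ on $\mathcal N$, with the supremum norm, consider the functionals

$$
H_{\tau,y}(g)=\int_OF(x)g(x)e^{-\tau\Psi(x,y)}dx .
$$

We use one classical fact about entire functions of exponential type; see [6, §16.1] or [11, Lectures 16–17]. If $\mathfrak m\ne0$ is a compactly supported measure on $\mathbb R$ and $t_0=\min\operatorname{supp}\mathfrak m$, then

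$$
R^{-1}\log\Big|\int e^{-Rwt}d\mathfrak m(t)\Big|\to-t_0\operatorname{Re}w\quad\text{in }L^1_{\rm loc}(\operatorname{Re}w>0)\quad(R\to\infty),\tag{12}
$$

and for each fixed $w$ the upper limit has the same value.

**Lemma 3.3.** *Let $\varepsilon>0$, and let $\eta>0$ be sufficiently small. For $R>0$, let $\Theta_R$ be the set of $\theta$ with $|\theta-1|\le\eta$ for which there is a real $y$, $|y|\le\eta$, such that $H=H_{R\theta,y}$ satisfies*

$$
|H(1)|\ge e^{-\varepsilon R},\qquad |H(g)-g(x_*)H(1)|\le\varepsilon|H(1)|\,\|g\|\quad\text{for all }g.\tag{13}
$$

*Then* (a) *$\Theta_R$ contains a real point for some arbitrarily large values of $R$, and* (b) *$\Theta_R$ contains a set of area at least $\eta^2/4$ for all large $R$.*

*Proof.* Let $\varepsilon'>0$ be small. The constants $C$ in this proof do not depend on $\varepsilon'$ or $\eta$. For $\zeta=(\zeta_0,\zeta')$ in the closed unit polydisc put

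$$
\tau=R(1+\eta\zeta_0),\qquad y=\eta\zeta',\qquad h(\zeta)=\frac{\log\|H_{\tau,y}\|}{\varepsilon'\eta R}.
$$

The function $h$ is subharmonic in each variable.

*Step 1: bounds on $h$.* Since $\Psi(x_*,y)=0$, on $K\cap O$ we have

$$
R^{-1}\operatorname{Re}(\tau\Psi(x,y))\ge\psi(x)\operatorname{Re}\Lambda-C\eta|x-x_*|.
$$

By (i), the right side is at least $-\varepsilon'\eta/2$ if $\eta$ is small. Hence $h\le1$ for large $R$.

Next let $t_1=\varepsilon'\eta/(4|\Lambda|)$. The function $F$ does not vanish almost everywhere on $O\cap\{\psi<t_1\}$. By Weierstrass' theorem there is a polynomial $g$ such that the image under $\psi$ of the measure $gF1_O\,dx$ has support meeting $[0,t_1]$. Apply (12) to this image. We find that $\limsup_{R\to\infty}h(0)\ge-\frac12$. We also find that $h(\cdot,0)$ is bounded below by functions that converge in $L^1$ to a function $\ge-\frac12$.

*Step 2: selection of a point.* We look for $\zeta$ with $\zeta'$ real, $|\zeta_0|,|\zeta'|\le\frac12$, and

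$$
h(\zeta)\ge-1,\qquad h(\zeta+we_j)\le h(\zeta)+C|w|\quad(w\in\mathbb C,\ |w|\le\tfrac14,\ 0\le j<d).\tag{14}
$$

Suppose that $h(\zeta)\ge-1$ and that $\zeta_j\in[-\frac12,\frac12]$ maximises $h-8\zeta_j^2$ over real values in $[-1,1]$, the other variables being fixed. Then

$$
h(\zeta+we_j)-h(\zeta)-8\operatorname{Re}(2\zeta_jw+w^2)
$$

is subharmonic and at most $8$ for $|w|\le\frac12$, and it is nonpositive for real $w$. Comparison with the harmonic measure of a semicircle bounds it by $C|\operatorname{Im}w|$ for $|w|\le\frac14$. So (14) holds for this $j$.

For (a), take $R$ with $h(0)\ge-1$ and maximise $h-8|\zeta|^2$ over $[-1,1]^d$. The maximiser has $|\zeta|\le\frac12$ and $h(\zeta)\ge-1$, so it satisfies (14).

For (b), consider the subharmonic function

$$
h^*(\zeta_0)=\max_{\zeta'\in[-1,1]^{d-1}}\big(h(\zeta_0,\zeta')-8|\zeta'|^2\big).
$$

By Step 1, $h^*\le1$, its $L^1$ norm is at most $C$, and $h^*\ge-1$ outside a set of area $o(1)$. On the disc of radius $\frac78$, the Riesz representation writes $h^*$ as a harmonic function plus the logarithmic potential of a positive measure $\mathfrak n$ of mass at most $C$. Consequently, for $|\zeta_0|\le\frac12$ and $|w|\le\frac14$,

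$$
h^*(\zeta_0+w)\le h^*(\zeta_0)+|w|\Big(C+\int\frac{d\mathfrak n(\xi)}{|\zeta_0-\xi|}\Big).
$$

The bracket has bounded mean in $\zeta_0$, so it is at most $C$ on half of the disc $|\zeta_0|\le\frac12$. Take such a $\zeta_0$ with $h^*(\zeta_0)\ge-1$, and a corresponding maximiser $\zeta'$. The last inequality gives (14) for $j=0$, and the preceding argument gives it for $j\ge1$. The resulting values $\theta=1+\eta\zeta_0$ fill an area of at least $(\pi/8-o(1))\eta^2$.

*Step 3: conclusion.* By (14) and Cauchy's estimate on the circle $|w|=(\varepsilon'\eta R)^{-1}$, we have $\|\partial_{\zeta_j}H\|\le C\varepsilon'\eta R\|H\|$. On the other hand,

$$
\partial_{\zeta_j}H(g)=-\eta R\,H\big((X_j+O(\eta))g\big).
$$

Hence $|H(X_jg)|\le C(\varepsilon'+\eta)\|H\|\,\|g\|$. On a polydisc every $g$ can be written as $g=g(x_*)+\sum X_jg_j$ with $\|g_j\|\le C\|g\|$. Therefore

$$
|H(g)-g(x_*)H(1)|\le C(\varepsilon'+\eta)\|H\|\,\|g\| .
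$$

For small $\varepsilon'$ and $\eta$ this implies $\|H\|\le2|H(1)|$. Together with $h(\zeta)\ge-1$, it gives (13). ∎

### 3.3. Uniqueness from a single time trace

We return to the setting of Proposition 2.3 and derive a contradiction from $F\ne0$.

The restriction of $m$ to $\Sigma$ is Lipschitz, so it is differentiable at some point $z_*$. Let $z(y)$ be an analytic parametrisation of $\Sigma$ with $z(0)=z_*$, and put

$$
\Phi(x,y)=\sqrt2\rho(x)+|x-z(y)| .
$$

Suppose that $x$ minimises $\Phi(\cdot,0)$ on $K$. Then $\Phi(x,y)-m(z(y))$ has a minimum at $y=0$. This determines the tangential part of $\omega=(x-z_*)/|x-z_*|$, and hence $\omega$ itself, since $\omega\cdot\nu>0$. All minimisers thus lie on one ray from $z_*$. Inside the convex set $D$, the derivative of $\Phi(\cdot,0)$ along this ray is $1+\sqrt2\,\omega\cdot\nabla\rho\ne0$. So there is exactly one minimiser, which we call $x_*$.

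It follows that $\Psi(x,y)=\Phi(x,y)-\Phi(x_*,y)$ satisfies (i) with $\Lambda=1$. At $x_*$, the gradients of $X_1,\dots,X_{d-1}$ are nonzero multiples of the projections of the vectors $\partial_{y_j}z(0)$ onto $\omega^\perp$. They span $\omega^\perp$ because $\omega\cdot\nu\ne0$. Since $\omega\cdot\nabla X_0=1+\sqrt2\,\omega\cdot\nabla\rho\ne0$, condition (ii) holds too.

Take $k=2$ and choose $\mathcal N\subset\mathcal N_0$. The constants $C$ and $\gamma$ below do not depend on $\varepsilon$ or $\eta$. In case (S1) we use Lemma 3.3(a), and in case (S2) we use Lemma 3.3(b) together with Lemma 3.2. Either way we obtain a sequence $R\to\infty$, admissible values $s=\tau^2$ with $|\tau/R-1|\le\eta$, and real $y$ with $|y|\le\eta$, for which (13) holds.

Put $z=z(y)$ and $m_*=m(z_*)$. Then $\sqrt a=R(1+O(\eta))$, and $m(z)$ and $\Phi(x_*,y)$ both equal $m_*+O(\eta)$. On $K\setminus O$ we have $\Phi(\cdot,0)\ge m_*+\gamma$. By (3), (5) and (10), each of the following is bounded by $J(a/2)^2e^{-(m_*+\gamma-C\eta)R}$:

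- the right side of (8);
- the part of the integral in (8) over $K\setminus O$;
- the error made by inserting (10) in the part over $O$.

What remains of the integral is

$$
M(s)\,s^{(d-3)/4}e^{-\tau\Phi(x_*,y)}H_{\tau,y}(g),\qquad g(x)=A_s(x)\,s^{(3-d)/4}e^{\tau|x-z|}G_s(x-z).
$$

Since $J(a/2)^2\preceq|M(s)|$, we conclude that

$$
|H_{\tau,y}(g)|\le e^{-(\gamma-C\eta-o(1))R}.
$$

By Lemma 3.1 and (3), $\|g\|\le C$ and $|g(x_*)|\ge1/C$. For small $\varepsilon$, (13) therefore gives $|H_{\tau,y}(g)|\ge e^{-\varepsilon R}/C$. Choosing first $\varepsilon$ and then $\eta$ small, we reach a contradiction. This proves our main result.

**Theorem 3.4.** *Assume (T), (R), and either (S1) or (S2). Let $\kappa_1,\kappa_2$ satisfy (K) and agree outside $D$, and let $p_1,p_2$ be corresponding solutions of (1) on some interval $(0,T)$. If $p_1=p_2$ on $\Sigma\times(0,T)$, then $\kappa_1=\kappa_2$ almost everywhere.*

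**Remark 1.** The excitation needs to have the form $\beta(t)f$ only for an arbitrarily short time after its onset. It may be arbitrary afterwards. Likewise, if one small piece of a larger receiver satisfies the assumptions, the theorem applies to the whole receiver.

**Remark 2.** The condition $\omega\cdot\nu>0$ cannot simply be dropped. If $\Omega$, $D$ and $f$ are symmetric about a hyperplane containing $\Sigma$, then $\kappa$ and its mirror image produce the same data.

## 4. Boundary measurements and higher order nonlinearities

If the medium is linear outside $D$, any piece of $\partial\Omega$ can serve as the receiver, and more than $\kappa$ can be recovered. Let $d\in\{2,3\}$, and assume that the convex hull of $S\cup D$ lies in $\Omega$. We replace $\kappa p^2$ in (1) and (6) by

$$
N(x,p)=\sum_{k\ge2}\kappa_k(x)p^k,\qquad\operatorname{supp}\kappa_k\subset D,\quad\|\kappa_k\|_{L^\infty}\le C^k.\tag{15}
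$$

The terms with $k\ge3$ model the higher Taylor coefficients of the pressure–density relation.

We take $T$ so small that $[1_Dp]$ and $[1_DP]$ are small. By (7) the series then converge in the norm $[\cdot]$. We have $N(x,p)=N(x,P)+qu$ with $q$ as in Lemma 2.1, and $[N(\cdot,P)]_{a,\phi}\le C[1_DP^2]_{a,\phi}$. So Proposition 2.2 remains valid, with the same proof.

Let $p_1,p_2$ be solutions for two such nonlinearities $N_1,N_2$, and put $v=p_1-p_2$. Let $\Gamma\subset\partial\Omega$ be open and nonempty.

**Lemma 4.1.** *If $\partial_\nu v=0$ on $\Gamma\times(0,T)$, then $v=0$ in $(\Omega\setminus D)\times(0,T)$.*

*Proof.* Extend $v$ by zero to $t<0$ and across $\Gamma$. Then $Lv=0$ for $t<T$ over a connected open set $\Omega'\supset\Omega\setminus D$, and $v=0$ over an open subset of $\Omega'$. It suffices to show the following: if $v$ vanishes over a ball $B_r(x_0)$ and $\overline B_{2r}(x_0)\subset\Omega'$, then $v$ vanishes over $B_{2r}(x_0)$.

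Otherwise, for suitable $T'<T$ and $\varphi$ with $\varphi(0)=1$, $\varphi(2r)=0$ and $\varphi'<0$ on $(0,2r]$, the function $T'\varphi(|x-x_0|)-t$ has a positive maximum on the part of $\operatorname{supp}v$ over $\overline B_{2r}(x_0)$. At a maximum point we have $r\le|x-x_0|<2r$. The level surface there is noncharacteristic for the principal part $-\partial_t\Delta$. This contradicts Holmgren's theorem [6, Theorem 8.6.5], by which the support of a solution cannot touch a noncharacteristic surface from one side. ∎

**Corollary 4.2.** *If $d\ge2$ and $\kappa_1,\kappa_2$ vanish outside $D$, then the hypothesis $p_1=p_2$ on $\Sigma\times(0,T)$ in Theorem 3.4 can be replaced by $\partial_\nu p_1=\partial_\nu p_2$ on $\Gamma\times(0,T)$.*

Now assume (T) and (S2), and let the transducer be flat, in the sense that $\rho(x)=x_1$ near $D$. Suppose that $\partial_\nu v=0$ on $\Gamma\times(0,T)$ but $N_1\ne N_2$. Let $k$ be the first index at which the coefficients differ. Let $F$ be their difference and $K=\operatorname{supp}F$.

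On $D$ we have

$$
h:=N_1(x,p_1)-N_2(x,p_2)=FP^k+h_1+qv,
$$

where $|q|\le C(|p_1|+|p_2|)$ and $|h_1|\le C(|p_2^k-P^k|+|p_2|^{k+1})$. Put $E=e^{-at+\sqrt{ka}\,x_1}$. Using (5) and Proposition 2.2 with $a/k$ and $a/(k+1)$ in place of $a$, we obtain

$$
E|P|^k\preceq1,\qquad E|h_1|\preceq e^{-\gamma\sqrt a}\quad\text{on }D\times(0,T).\tag{16}
$$

The weight $E$ is too steep for Lemma 2.1, but by Lemma 4.1 the function $v$ has compact support in space. Let $\chi_0(t)$ be a smooth cutoff that equals $1$ on $[0,T/2]$ and vanishes near $T$. Then $w=\chi_0v$ is supported over $D$ and solves

$$
Lw=(\chi_0h)_{tt}+e,
$$

with $e\in L^2(L^2)$ supported in $D\times[T/2,T]$. We claim the Carleman estimate

$$
\|Ew\|\le Ca\big(\|E\chi_0h\|+\|Ee\|\big)\quad\text{in }L^2(L^2).\tag{17}
$$

To prove it, take the Laplace transform in $t$ and the Fourier transform in $x_2,\dots,x_d$. Conjugation with $e^{\sqrt{ka}x_1}$ turns $\Delta-\lambda$ into the product of the two operators $\partial_1-\sqrt{ka}\pm\mu'$, where $\mu'=\sqrt{\lambda+|\xi|^2}$ and $\operatorname{Re}\mu'\ge\sqrt{|\lambda|/2}$. For $W$ supported in an interval of length $l$ and any $\alpha\in\mathbb C$, Poincaré's inequality gives

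$$
\|(\partial_1+\alpha)W\|^2\ge\big(l^{-2}+(\operatorname{Re}\alpha)^2\big)\|W\|^2 .
$$

So the product is bounded below by $|\lambda|/8$ if $|\lambda|\ge8ka$, and always by $l^{-2}$. In both cases it is bounded below by $|\lambda|/(Ca)$. Plancherel's theorem yields (17).

Next let $t_a=C_1/\sqrt a$ with $C_1=1+\sqrt k\max_Dx_1$. For $t\ge t_a$ we have $E\le e^{-\sqrt a}$ on $D$. For $t\le t_a$, Proposition 2.2 with $\vartheta a$ in place of $a$ gives $|q|\preceq e^{(C_1\vartheta-\delta\sqrt\vartheta)\sqrt a}$, which is exponentially small if $\vartheta$ is small. Hence

$$
\|Eqw\|\le e^{-\gamma\sqrt a}(\|Ew\|+1).
$$

This term can be absorbed in (17). By (16) we get $\|Ew\|\preceq1$, and therefore $\|E(\chi_0h-\chi_0FP^k)\|\preceq e^{-\gamma\sqrt a}$.

For $\omega\in\mathbb C^d$ with $\omega\cdot\omega=1$, the function $e^{\mu\omega\cdot x}$ is annihilated by $\lambda-\Delta$. Test the equation for $\hat w$ with it. Times $t>T/2$ are again negligible, and we obtain

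$$
\Big|\int F(x)\widehat{P^k}(x,s)e^{\mu\omega\cdot x}dx\Big|\le e^{-\gamma\sqrt a}\max_{x\in D}\big|e^{\mu\omega\cdot x-\sqrt{ka}\,x_1}\big|,\tag{18}
$$

with $\gamma$ independent of $\omega$.

For almost every unit vector $n$, the function $n\cdot x$ has a unique maximiser $x_*$ on $K$. Choose such an $n$ with $n_1=-\varepsilon_2<0$, where $\varepsilon_2$ is so small that $k\varepsilon_2^2<k-1$ and $\sqrt k\,\varepsilon_2\operatorname{diam}D\le\gamma/2$. Put

$$
\Lambda=\sqrt k\,\varepsilon_2+i\sqrt{k-1-k\varepsilon_2^2},\qquad\omega_*=\sqrt k\,e_1+\Lambda n .
$$

Then $\omega_*\cdot\omega_*=1$. Let $\omega(y)$ be a holomorphic chart of the quadric $\omega\cdot\omega=1$ with $\omega(0)=\omega_*$, and define

$$
\Psi(x,y)=(\sqrt k\,e_1-\omega(y))\cdot(x-x_*).
$$

Condition (i) holds with $\psi=n\cdot(x_*-x)$. Condition (ii) holds because the vectors $\partial_{y_j}\omega(0)$ span $\{\xi:\xi\cdot\omega_*=0\}$, while $n\cdot\omega_*=i\operatorname{Im}\Lambda\ne0$.

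Select $R$, $s=\tau^2$ and $y$ by Lemmas 3.2 and 3.3(b), and take $\omega=\omega(y)$. On $D$ we have

$$
|e^{\mu\omega\cdot x-\sqrt{ka}x_1}|=\exp\big((n\cdot x\operatorname{Re}\Lambda+O(\eta))R\big).
$$

Put $m_*=n\cdot x_*\operatorname{Re}\Lambda$. The right side of (18), the integral over $K\setminus O$, and the error from (10) are all at most $e^{(m_*-\gamma'+C\eta)R}$, with $\gamma'>0$ independent of $\varepsilon$ and $\eta$. The remaining term is

$$
M(s)\,e^{\tau(\omega-\sqrt ke_1)\cdot x_*}H_{\tau,y}(g),\qquad g=A_s\,e^{(\mu-\tau)\omega\cdot x}.
$$

Since $\mu-\tau\to0$, we have $\|g\|\le C$ and $|g(x_*)|\ge1/C$. By (13), the modulus of this term is at least $e^{(m_*-\varepsilon-C\eta-o(1))R}$. For small $\varepsilon$ and $\eta$ this is a contradiction, and we have proved the following.

**Theorem 4.3.** *Let $d\in\{2,3\}$, and let the convex hull of $S\cup D$ lie in $\Omega$. Assume (T), $\rho(x)=x_1$ near $D$, and (S2). Let $p_1,p_2$ be solutions for nonlinearities $N_1,N_2$ of the form (15). If $\partial_\nu p_1=\partial_\nu p_2$ on $\Gamma\times(0,T)$ for some nonempty open $\Gamma\subset\partial\Omega$ and some $T>0$, then all coefficients of $N_1$ and $N_2$ agree almost everywhere.*

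**Remark 3.** Several questions remain open. We do not know whether uniqueness holds for signals that violate both (S1) and (S2). The proofs use the linear layer around the transducer, the analyticity in (T), and the constancy of $b$ and $c$. They give no stability estimate, and since they rely on exponentially small early arrivals, they do not suggest that very short recordings suffice in practice.
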